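\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand\B{{\mathcal B}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\geh{\mathfrak{g}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fr{\mathfrak{r}}
\newcommand\veps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\la{\lambda}
\newcommand\pa{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}

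\begin{document}

\title{Rigidity of the Tropical $R$ for Affine Geometric Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical $R$ of Kuniba, Okado, Takagi and Yamada is the unique
level-exchanging solution of a matrix equation. We prove that it is already
determined, up to rescaling, by the operators $e_i^c$. For every affine Lie
algebra and all nodes, a dominant rational map between products of
fundamental geometric crystals which commutes with the $e_i^c$ is a rescaling
followed by a composite of tropical $R$'s. The only exception occurs when the
target is the one-row crystal of type $A^{(1)}_n$ or its dual. Conversely,
any geometric crystal which has a tropical $R$ with a fundamental one
possesses a Lax operator, and we classify the simple geometric crystals which
have a tropical $R$ with a fundamental family.
\end{abstract}

\maketitle

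\section{Introduction}

In this paper we determine the maps which intertwine products of fundamental
affine geometric crystals, and we prove a converse to the existence of the
tropical $R$. Geometric crystals are due to Berenstein and Kazhdan \cite{BK},
and to Nakashima \cite{N} in the Kac--Moody setting. Our starting point is
the main theorem of Kuniba, Okado, Takagi and Yamada
\cite[Theorem 4.1]{KOTY}. They attach a matrix $M(x,z)$ to each point of a
geometric $D^{(1)}_n$-crystal, and prove that for $x,y$ of distinct levels
\begin{equation}\label{eq:MM}
M(x,z)M(y,z)=M(x',z)M(y',z)
\end{equation}
has exactly one solution which exchanges the levels. The resulting birational
map, the tropical $R$, commutes with the operators $e_i^c$. In that theorem
the matrix is an additional datum, and $R$ is unique only among the solutions
of \eqref{eq:MM}. We shall see that both the matrix and the equation are
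forced by the crystal.

The mechanism can be seen in type $A^{(1)}_n$. On the variety $\B_\ell$
defined by $x_1\cdots x_{n+1}=\ell$, with indices modulo $n+1$, one has
\[
\veps_i=x_{i+1},\quad \vphi_i=x_i,\quad
e_i^c(x)=(\ldots,cx_i,c^{-1}x_{i+1},\ldots).
\]
In terms of matrix units put $E_i=tE_{i,i+1}$ and
\begin{equation}\label{eq:typeA}
M(x)=\Bigl(\sum_i x_i^{-1}E_{i,i}-t^{-1}\sum_i E_{i+1,i}\Bigr)^{-1}.
\end{equation}
The vector field $D_i$ which generates $e_i^c$ satisfies
$D_iM=\veps_i^{-1}E_iM-\vphi_i^{-1}ME_i$. Since $\sum_iD_i=0$, we obtain
\[
\Bigl(\sum_i\veps_i^{-1}E_i\Bigr)M=M\Bigl(\sum_i\vphi_i^{-1}E_i\Bigr).
\]
Every linear relation among the $D_i$ and their commutators gives such an
equation, with coefficients depending on the crystal alone. A crystal has
finite dimension, while the $E_i$ generate an infinite-dimensional Lie
algebra. For this reason there are always enough equations to determine the
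adjoint action of $M$.

We carry this out for an arbitrary affine Lie algebra, twisted or not. For
each node $k$ of the underlying simple Lie algebra there is a family of
\emph{fundamental} geometric crystals $\B_k(a)$, $a\in\C^\times$. The crystal
of \cite{KOTY} is the case $k=1$ of type $D^{(1)}_n$. Our results are the
following.
\begin{itemize}
\item[(A)] Let $f$ be a dominant rational map between two products of
fundamental crystals which commutes with all $e_i^c$. Then $f$ is a rescaling
followed by a composite of tropical $R$'s, unless the target is the crystal
$\B_\ell$ above or its dual (Theorem \ref{th:main}). We do not assume
\eqref{eq:MM}, birationality, the conservation of $\veps_i,\vphi_i$, or any
relation between the factors on the two sides. The exception is necessary,
because $(x,y)\mapsto(x_iy_i)_i$ is a map
$\B_\ell\times\B_{\ell'}\to\B_{\ell\ell'}$ which commutes with all $e_i^c$.
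\item[(B)] Let $X$ be any geometric crystal. If there is a morphism
$X\times\B_k(a)\to\B_k(a)\times X$, then $X$ has a Lax operator and the
morphism solves the analogue of \eqref{eq:MM}. If $X$ is simple and this
happens for two levels, then it happens for all levels, and we list all such
$X$ (Theorem \ref{th:converse}).
\end{itemize}

The closest earlier result that we know is due to Kashiwara, Nakashima and
Okado \cite{KNO}. They construct tropical $R$'s for the first node in several
further types, and show that two isomorphisms from a geometric crystal with a
dense orbit coincide if they agree at one point of that orbit
\cite[Lemma 3.2]{KNO}. This does not exclude automorphisms which move the
point, and it does not concern maps other than isomorphisms. Frieden \cite{F}
treats all nodes in type $A$, again with uniqueness for a matrix equation.
Loop group realizations in type $A$ are also studied in \cite{LP}, and affine
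geometric crystals for cominuscule nodes in \cite{O}. Suris and Veselov
\cite{SV} extract a Lax matrix from a Yang--Baxter map which is given by a
group action; no form of the map is assumed in (B).

The construction of $\B_k(a)$ combines unipotent crystals \cite{BK,N} with
the familiar spaces of group-valued rational functions with prescribed
singularities (see \cite{EP}). The existence of a birational $R$ for them is
the usual refactorization argument (see \cite{V}). We include both for
completeness and claim no novelty for them. Positivity is neither used nor
discussed.

Section \ref{sec:gc} fixes the definitions and recalls facts on loop groups.
In section \ref{sec:Lax} we prove the uniqueness of the Lax operator and a
criterion for its existence, and construct the crystals. Section \ref{sec:R}
contains (A), (B) and their explicit form for $D^{(1)}_n$. A lemma on Lie
algebras is proved in appendix \ref{sec:appA}, and appendix \ref{sec:appB}
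completes the proof of (A) for $A^{(1)}_1$. As in \cite{KOTY}, the word
``tropical'' refers to birational rather than piecewise linear maps.

\section{Affine geometric crystals}\label{sec:gc}

\subsection{Geometric crystal}
Let $\geh$ be an affine Lie algebra of type $X_N^{(r)}$ with index set
$I=\{0,\ldots,n\}$, Cartan matrix
$a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and null root
$\sum_i\delta_i\alpha_i$. Varieties are complex and irreducible, and are
considered up to birational equivalence.

\begin{definition}
A \emph{geometric crystal} is a variety $X$ with nonzero rational functions
$\veps_i,\vphi_i$ and rational $\C^\times$-actions $e_i^c$ $(i\in I)$ such
that, with $\gamma_i=\vphi_i/\veps_i$,
\[
\veps_i(e_i^cx)=c^{-1}\veps_i(x),\qquad
\gamma_j(e_i^cx)=c^{a_{ij}}\gamma_j(x).
\]
An \emph{intertwiner} is a dominant rational map which commutes with all
$e_i^c$. A \emph{morphism} is an intertwiner which preserves all
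$\veps_i,\vphi_i$. We call $X$ \emph{simple} if every rational function
invariant under all $e_i^c$ is constant, and every morphism from $X$ is
birational.
\end{definition}

We never use the Verma relations and therefore do not impose them. Thus our
objects are the pre-crystals of \cite{KOTY,KNO}.

Define derivations of $\C(X)$ by
$(D_iF)(x)=\frac{d}{dc}F(e_i^cx)|_{c=1}$ and $\pa_i=\veps_iD_i$. Then
\begin{equation}\label{eq:orbit}
(\pa_iF)(e_i^cx)=\veps_i(x)\frac{d}{dc}F(e_i^cx).
\end{equation}
For $\tau\in\tilde T=(\C^\times)^I$, the \emph{twist} $X\tau$ is obtained
from $X$ by replacing $\vphi_i$ with $\tau_i\vphi_i$.

\subsection{Product}
The product $X\times Y$ is defined by $\gamma_i(x,y)=\gamma_i(x)\gamma_i(y)$,
\begin{gather*}
\veps_i(x,y)=\veps_i(x)+\frac{\veps_i(y)}{\gamma_i(x)},\\
e_i^c(x,y)=(e_i^{c_1}x,e_i^{c/c_1}y),\qquad
c_1=\frac{c\vphi_i(x)+\veps_i(y)}{\vphi_i(x)+\veps_i(y)}.
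\end{gather*}
It is associative, and a product of morphisms is a morphism. Differentiation
at $c=1$ gives
\begin{equation}\label{eq:coprod}
\pa_i^{X\times Y}=\pa_i^X+\gamma_i(x)^{-1}\pa_i^Y.
\end{equation}

\subsection{Loop algebra and loop group}
Let $\fs$ be the simple Lie algebra of type $X_N$ and $G$ its adjoint group.
Put $h=\sum_i\delta_i$, $m=rh$ and $\zeta=e^{2\pi\sqrt{-1}/m}$. By
\cite[Chapter 8]{Kac} there is an automorphism $\sigma$ of $\fs$ of order
$m$, with $\zeta^j$-eigenspaces $\fs_j$, such that $[\geh,\geh]$ modulo its
center, with the principal gradation, is $\bigoplus_{j\in\Z}\fs_jt^j$. The
automorphism $\sigma$ preserves a Cartan and a Borel subalgebra, so it acts
on the nodes and on the dominant coweights of $\fs$. The Chevalley generators
$E_i$ and $F_i$ are bases of $\fs_1t$ and $\fs_{-1}t^{-1}$. Set
$H_i=[E_i,F_i]$, $G_i(s)=\exp(s\ad E_i)$, and
\[
w=t^m,\qquad \fn=\bigoplus_{j>0}\fs_jt^j,\qquad
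\cL=\fn\otimes_{\C[w]}\C(w).
\]
The Lie algebra $\fn$ is generated by the $E_i$ and is free of finite rank
over $\C[w]$. We have $\cL\otimes_{\C(w)}\C(t)=\fs\otimes\C(t)$. For a field
$K\supset\C$ put $\fn_K=K\otimes\fn$ and $\cL_K=\cL\otimes_{\C(w)}K(w)$.
Derivations of $K$ act on these through the coefficients.

An element $\tau\in\tilde T$ acts on $\cL$ by $E_i\mapsto\tau_iE_i$,
$F_i\mapsto\tau_i^{-1}F_i$. The subtorus $\prod_i\tau_i^{\delta_i}=1$ is
$T=\exp(\ad\fs_0)$, the identity component of $G^\sigma$. A general $\tau$ is
the product of an element of $T$ and a dilation $\xi(t)\mapsto\xi(bt)$ with
$b^h=\prod_i\tau_i^{\delta_i}$. In particular $\sigma=(\zeta,\ldots,\zeta)$,
and $\tau$ commutes with multiplication by $w$ exactly when
$\tau\in T\sigma^j$ for some $j$.

Let $\Omega$ be the group of $\omega\in G^\sigma$ which permute the $E_i$,
and write $\omega E_i=E_{\omega(i)}$. Then $G^\sigma=T\rtimes\Omega$. Indeed
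$G^\sigma$ permutes the lines $\C E_i$, and it preserves the function
$\sum x_iE_i\mapsto\prod x_i^{\delta_i}$, because the restriction
$\C[\fs]^G\to\C[\fs_1]^T$ is onto when $\fs_1$ contains a regular nilpotent
element \cite{Pa}, as it does here. Put
$\dot s_i=G_i(-1)\exp(\ad F_i)G_i(-1)$. Let $\cN_0$ be the group generated by
$T$ and the $\dot s_i$, and let $\cN=\cN_0\rtimes\Omega$. Then $\cN/T$ is the
extended affine Weyl group, and we denote its length function by $l$. Let
$\Gamma$ be the group of $g\in G(\C((t)))$ such that
\begin{equation}\label{eq:equiv}
g(\zeta t)=\sigma g(t)\sigma^{-1},
\end{equation}
and let $U$ be the subgroup of those $g$ which are holomorphic at $0$ with
$g(0)=1$. We use the following standard facts; see \cite{PR} for (G1) and
\cite{Z} for (G2), (G3).
\begin{itemize}
\item[(G1)] $\Gamma=\bigsqcup_{\nu\in\cN}U\nu U$, and $U\nu U/U$ is an affine
space of dimension $l(\nu)$. If $l(\dot s_i\nu)>l(\nu)$, then
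$(s,p)\mapsto G_i(s)\dot s_ip$ is an isomorphism
$\C\times U\nu U/U\to U\dot s_i\nu U/U$.
\item[(G2)] Each $g\in G((s))$ lies in $G[[s]]s^\la G[[s]]$ for a unique
dominant coweight $\la$, its \emph{type}. The cosets $gG[[s]]$ of type $\la$
form a smooth variety $\Gr^\la$ of dimension $\langle2\rho,\la\rangle$.
\item[(G3)] Let $g$ have type $\la$. The points $p\in\Gr^\mu$ with
$gp\in\Gr^{\la+\mu}$ form a dense open set. For such $p$, the coset $gG[[s]]$
is determined by $gp$, $\la$ and $\mu$.
\end{itemize}

\section{Realization by Lax operators}\label{sec:Lax}

\subsection{Lax operator}
Let $X$ be a geometric crystal and $K=\C(X)$. We regard
$\gamma=(\gamma_i)$ as a $K$-point of $\tilde T$. A $K$-linear automorphism
$M$ of the Lie algebra $\cL_K$ is called \emph{semilinear} if
$M(w\xi)=(qw+\kappa)M\xi$ for some $q\in K^\times$, $\kappa\in K$.

\begin{definition}
A \emph{Lax operator} of $X$ is a semilinear automorphism $M$ of $\cL_K$ such
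that
\begin{equation}\label{eq:Lax}
(\pa_i-\ad E_i)\circ M=M\circ(\pa_i-\gamma_i^{-1}\ad E_i)\qquad(i\in I).
\end{equation}
We call it a \emph{Lax matrix} if $q=1$ and $\kappa=0$.
\end{definition}

A Lax operator specializes to an automorphism $M(x)$ of $\cL$ for generic
$x\in X$. For a Lax matrix, $M(x)$ is an $\Aut(\fs)$-valued rational function
of $t$ which satisfies \eqref{eq:equiv}. By integration in $c$,
\eqref{eq:Lax} is equivalent to the relation used in \cite{KOTY}:
\begin{equation}\label{eq:GMG}
M(e_i^cx)=G_i\Bigl(\frac{c-1}{\veps_i(x)}\Bigr)M(x)\,
G_i\Bigl(\frac{c^{-1}-1}{\vphi_i(x)}\Bigr).
\end{equation}

The next lemma is proved in appendix \ref{sec:appA}.

\begin{lemma}\label{lem:comm}
Let $\fa,\fa'$ be $K$-subalgebras of finite codimension in $\fn_K$.
\begin{itemize}
\item[(1)] $\fa\supset p\fn_K$ for some nonzero $p\in K[w]$.
\item[(2)] Every nonzero ideal of $\fa$ has finite codimension.
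\item[(3)] Every isomorphism $\fa\to\fa'$ of Lie algebras over $K$ extends to
a semilinear automorphism of $\cL_K$.
\end{itemize}
\end{lemma}

Let $\ff$ be the free Lie algebra on generators $u_i$ $(i\in I)$ of degree
one. Consider the homomorphism
\[
\ff\to\Der(K)\ltimes(\fn_K\oplus\fn_K),\qquad u\mapsto(d_u,\bar u,\theta u),
\]
which sends $u_i$ to $(-\pa_i,E_i,\gamma_i^{-1}E_i)$. Extend it $K$-linearly
to $\ff_K=K\otimes\ff$. The image $\mathcal A$ of $\ff_K$ is closed under
brackets by the Leibniz rule. From
$\theta[u,u']=d_u(\theta u')-d_{u'}(\theta u)+[\theta u,\theta u']$ we get,
for homogeneous $u$,
\begin{equation}\label{eq:lead}
\theta u=\gamma^{-1}\bar u+(\text{terms of degree}<\deg u).
\end{equation}
Hence $\theta:\ff_K\to\fn_K$ is surjective, as is $u\mapsto\bar u$. Set
\[
\fk=\{(\bar u,\theta u)\mid u\in\ff_K,\ d_u=0\}.
\]
This is the ideal $\mathcal A\cap(\fn_K\oplus\fn_K)$ of $\mathcal A$. Its two
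projections $\fa,\fa'$ are $K$-subalgebras of $\fn_K$ of codimension at most
$\dim_K\Der(K)=\dim X$.

\begin{theorem}\label{th:unique}
\begin{itemize}
\item[(1)] A geometric crystal $X$ has at most one Lax operator $M_X$.
\item[(2)] If $f:X\to Y$ is a morphism and $M_Y$ exists, then
$M_X(x)=M_Y(f(x))$.
\item[(3)] If $M_X,M_Y$ exist, then $M_{X\times Y}(x,y)=M_X(x)M_Y(y)$ and
$M_{X\tau}=M_X\tau$.
\item[(4)] A Lax matrix is holomorphic at $t=\infty$ with value $\gamma$, and
in this case $\gamma\in T\sigma^j$ for some $j$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ be a Lax operator. Taking commutators and $K$-linear combinations of
\eqref{eq:Lax}, we get $(d_u+\ad\bar u)M=M(d_u+\ad\theta u)$ for all
$u\in\ff_K$. Therefore
\begin{equation}\label{eq:graph}
M\eta=\xi\quad\text{for all }(\xi,\eta)\in\fk.
\end{equation}
So $M$ is determined on $\fa'$. Since $\fa'$ contains some $p\fn_K$ and $M$
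is semilinear, (1) follows. In (2) and (3) the right hand sides satisfy
\eqref{eq:Lax}, by \eqref{eq:coprod} in the case of the product, so (1)
applies.

For (4), choose $k_0$ such that the $d_u$ with $\deg u\le k_0$ span all the
$d_u$ over $K$. Given $\xi\in\fs_kt^k$ with $k>0$, take $u$ of degree $k$
with $\bar u=\xi$, and $u'\in\ff_K$ of degree at most $k_0$ with
$d_{u'}=d_u$. By \eqref{eq:graph},
$M^{-1}\xi=\theta u-\theta u'+M^{-1}\bar u'$. The degrees in $t$ of the last
two terms are bounded independently of $k$. By \eqref{eq:lead},
$M^{-1}\xi-\gamma^{-1}\xi$ has degree less than $k$ for all large $k$. If $M$
is a Lax matrix, this says that $M$ is holomorphic at $\infty$ and that
$\gamma$ acts in large degrees as $M(\infty)$. In particular $\gamma$
commutes with $w$, and (4) follows.
\end{proof}

Let $\fr\subset\ff$ be the kernel of $u\mapsto\bar u$, and put
\[
\fk_0=\{\eta\mid(0,\eta)\in\fk\}=\{\theta u\mid u\in K\otimes\fr,\ d_u=0\}.
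\]

\begin{theorem}\label{th:dichotomy}
If $\fk_0=0$, then $X$ has a Lax operator. Otherwise $X$ has none, and
$\fk_0$ has finite codimension in $\fn_K$.
\end{theorem}

\begin{proof}
As $\fk_0$ is an ideal of $\fa'$, the second assertion follows from
\eqref{eq:graph} and Lemma \ref{lem:comm} (2). Suppose $\fk_0=0$. Then $\fk$
is the graph of a surjective homomorphism $\fa\to\fa'$. Its kernel has
infinite codimension, so it is zero. By Lemma \ref{lem:comm} (3) there is a
semilinear automorphism $M$ satisfying \eqref{eq:graph}. Consider
\[
\Delta=M^{-1}(\pa_i-\ad E_i)M-(\pa_i-\gamma_i^{-1}\ad E_i).
\]
This is a derivation of $\cL_K$ over $\C$. It vanishes on $\fa'$ because
$\fk$ is an ideal of $\mathcal A$. Given $\eta\in\cL_K$, choose $J=p\fn_K$,
$p\ne0$, such that $J$ and $[\eta,J]$ lie in $\fa'$. Then $[\Delta\eta,J]=0$,
so $\Delta\eta=0$.
\end{proof}

\subsection{Geometric crystals $X_{\la,\nu}$}
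A \emph{divisor} is a finitely supported family
$\la=(\la_a)_{a\in\C^\times}$ of dominant coweights of $G$ such that
$\la_{\zeta a}=\sigma\la_a$. For $\nu\in\cN$, let $X_{\la,\nu}$ be the set of
rational maps $M:\PP^1\to G$ which satisfy \eqref{eq:equiv} and the following
conditions:
\begin{itemize}
\item $M$ is holomorphic at $\infty$, and $M(\infty)\in T$;
\item $M$ has type $\la_a$ at each $a\in\C^\times$;
\item $M\in U\nu U$ at $0$.
\end{itemize}
Taking cosets, we obtain a map from $X_{\la,\nu}$ to
\[
O_{\la,\nu}=U\nu U/U\times\prod_a\Gr^{\la_a},
\]
where $a$ runs over representatives of the support of $\la$ modulo powers of
$\zeta$. The $G_i(s)$ and the Lie algebra $\fn$ act on $O_{\la,\nu}$ from the
left. By the Chinese remainder theorem,
\begin{equation}\label{eq:trans}
\text{the vector fields given by $\fn$ span every tangent space of
$O_{\la,\nu}$.}
\end{equation}

\begin{prop}\label{pr:X}
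The above map identifies $X_{\la,\nu}$ with an open subset of $O_{\la,\nu}$.
There is a unique $\omega_\la\in\Omega$ such that $X_{\la,\nu}$ is nonempty
exactly for $\nu\in\cN_0\omega_\la$.
\end{prop}

\begin{proof}
By equivariance, a point of $O_{\la,\nu}$ prescribes a modification of the
trivial $G$-bundle on $\PP^1$ at $0$ and along the support of $\la$, together
with a framing at $0$. The locus $O^\circ$ where the modified bundle is
trivial is open, since $H^1(\PP^1,\mathcal O)=0$. Over $O^\circ$ the framing
extends uniquely, and algebraically in the parameters, to a trivialization.
Thus $O^\circ$ is the locus where some rational map $M$, holomorphic at
$\infty$, has the prescribed cosets, and this $M$ is unique. By uniqueness
$M$ satisfies \eqref{eq:equiv}, so $M(\infty)\in G^\sigma$. As $O^\circ$ is
connected, $X_{\la,\nu}$ is either empty or equal to $O^\circ$.

Suppose $M\in X_{\la,\nu}$. Then $\tau M\in X_{\la,\tau\nu}$ for $\tau\in T$.
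If $l(\dot s_i\nu)>l(\nu)$, then $\exp(\ad F_i)M\in X_{\la,\dot s_i\nu}$ by
(G1). Otherwise write $\nu=\dot s_i\nu'$. By openness we may take
$M\in G_i(s)\dot s_iU\nu'U$ with $s\neq0$. A computation in $SL_2$ gives
$\exp(-s^{-1}\ad F_i)G_i(s)\dot s_i\in TU$, so $\exp(-s^{-1}\ad F_i)M$ lies
in $X_{\la,\tau\nu'}$ for some $\tau\in T$. Hence nonemptiness depends only
on $\cN_0\nu$.

By (G1) the map $\prod_{a\in\C^\times}(1-a/t)^{\la_a}$ lies in some
$X_{\la,\nu}$, so $X_{\la,\omega}\ne\emptyset$ for some $\omega\in\Omega$.
Suppose that the same holds for $\omega'\in\Omega$. Choose
$M\in X_{\la,\omega}$ and $M'\in X_{\la,\omega'}$ with the same image in
$\prod_a\Gr^{\la_a}$. Then $M^{-1}M'$ is holomorphic on $\PP^1$, hence
constant, and $\omega^{-1}\omega'\in T\cap\Omega=\{1\}$.
\end{proof}

Expand $M\in X_{\la,\nu}$ at $\infty$ as
\begin{equation}\label{eq:expand}
M=\exp(\ad v)\gamma,\qquad v=v_1+v_2+\cdots,\quad v_k\in\fs_{-k}t^{-k},\quad
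v_1=\sum_i\veps_iF_i.
\end{equation}
This defines $\veps_i$, $\gamma_i$ and $\vphi_i=\veps_i\gamma_i$. For a fixed
$i$ write $\exp v=\exp(v')\exp(\veps_iF_i)$, where $v'$ lies in the completed
sum of the negative root spaces other than $\C F_i$. This sum is stable under
$G_i(s)$. Put $c=1+s\veps_i$. Gauss decomposition in $SL_2$ gives
\begin{equation}\label{eq:Gauss}
\exp(sE_i)\exp v=\exp(G_i(s)v')\exp(c^{-1}\veps_iF_i)\,
\alpha_i^\vee(c)\exp(c^{-1}sE_i).
\end{equation}
It follows that the right hand side of \eqref{eq:GMG} lies in $X_{\la,\nu}$.
We take it as the definition of $e_i^cM$. Its image in $O_{\la,\nu}$ is
obtained from that of $M$ by applying $G_i((c-1)/\veps_i)$.

By \eqref{eq:Gauss}, $X_{\la,\nu}$ is thus a geometric crystal with Lax
matrix $M$, provided that no $\veps_i$ vanishes identically. Whenever we
treat $X_{\la,\nu}$ as a crystal, this proviso is understood. The crystal is
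induced by a unipotent crystal, so the Verma relations also hold \cite{BK,N}.
The derivation $\pa_i$ is the vector field of $G_i(s)$, so that
$E_i\mapsto-\pa_i$ extends to a homomorphism on $\fn$. In particular the
$\pa_i$ satisfy the Serre relations.

\begin{lemma}
If $\la\neq0$ and $X_{\la,\nu}\ne\emptyset$, then no $\veps_i$ vanishes
identically.
\end{lemma}

\begin{proof}
Suppose $\veps_i=0$. Let $u$ be a highest weight vector of the irreducible
$\geh$-module of highest weight $\Lambda_i$, and consider $P=\exp(v)u$ in its
completion. By \eqref{eq:Gauss} we have $\pa_jP=E_jP$ for all $j$. By
induction on $k\geq1$, the component of $P$ of depth $k$ is killed by all
$E_j$, and so is zero. Thus $vu=0$. Hence $v$ lies in the finite-dimensional
nilpotent algebra generated by the $F_j$ with $j\ne i$. Then $M$ is a
polynomial in $t^{-1}$, and $\la=0$.
\end{proof}

For $\la\ne0$ we put $X_\la=X_{\la,\omega_\la}$. Its elements are holomorphic
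at $0$ with value $\omega_\la$.

\begin{lemma}\label{lem:recog}
Let $X$ have a Lax matrix $M$ with $M(x)\in X_{\la,\nu}$ for generic $x$.
Then $M:X\to X_{\la,\nu}$ is a morphism.
\end{lemma}

\begin{proof}
By Theorem \ref{th:unique} (4) we can write $M=\exp(\ad v)\gamma$, where
$\gamma$ is that of $X$. Since $(\pa_i\gamma)\gamma^{-1}=\veps_i\ad H_i$,
equation \eqref{eq:Lax} becomes
\[
e^{-\ad v}\pa_i(e^{\ad v})+\veps_i\ad H_i=\ad(e^{-\ad v}E_i-E_i).
\]
Its components of degree $0$ and $-1$ are
\begin{equation}\label{eq:components}
[E_i,v_1]=\veps_iH_i,\qquad
\pa_iv_1=[E_i,v_2]+\tfrac12\veps_i[H_i,v_1].
\end{equation}
The first shows that $M$ preserves $\veps_i$. It commutes with $e_i^c$ by
\eqref{eq:GMG}. The image of its differential therefore contains the vector
fields given by $\fn$, so it is dominant by \eqref{eq:trans}.
\end{proof}

\begin{prop}\label{pr:simple}
The crystals $X_{\la,\nu}$ and their twists are simple.
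\end{prop}

\begin{proof}
Twisting does not affect simplicity. Invariant functions on $X_{\la,\nu}$ are
constant by \eqref{eq:trans}. For $u\in\fr$ we have $d_u=0$, and so
$\theta u=0$ by \eqref{eq:graph}. If $f:X_{\la,\nu}\to Y$ is a morphism, then
$\theta(\fr)=0$ holds for $Y$ as well. Hence $M_Y$ exists by Theorem
\ref{th:dichotomy}. Since $M_Y(f(M))=M$, the map $f$ is birational.
\end{proof}

\subsection{Product of $X_{\la,\nu}$}

\begin{prop}\label{pr:product}
Multiplication gives isomorphisms of geometric crystals
\[
X_{\la,\nu}\times X_\mu\to X_{\la+\mu,\nu\omega_\mu},\qquad
X_\mu\times X_{\la,\nu}\to X_{\la+\mu,\omega_\mu\nu}.
\]
In particular $\omega_\la\omega_\mu=\omega_{\la+\mu}$ and
$X_\la\times X_\mu\simeq X_{\la+\mu}$.
\end{prop}

\begin{proof}
A generic product lies in the stated set, by Proposition \ref{pr:X}, (G3) and
the fact that $\omega_\mu$ normalizes $U$. Both maps are then morphisms by
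Theorem \ref{th:unique} (3) and Lemma \ref{lem:recog}. Suppose that
$M_1M_2=M_1'M_2'$ are two factorizations of a point of the target. By (G3),
$M_1^{-1}M_1'=M_2M_2'^{-1}$ is holomorphic on $\C^\times$. It is holomorphic
at $\infty$ too, and the factors from $X_\mu$ show that it takes the value
$1$ at $0$. Hence it equals $1$, and the maps are birational.
\end{proof}

\section{Tropical $R$}\label{sec:R}

\subsection{Definition and main theorems}
Let $k$ be a node of $\fs$, $\varpi_k$ its fundamental coweight, and
$a\in\C^\times$. Let $\mu$ be the divisor supported on the points $\zeta^ja$
with $\mu_a=\varpi_k$. We call
\[
\B_k(a)=X_\mu
\]
a \emph{fundamental} crystal of \emph{level} $a^m$. Note that
$\B_k(a)=\B_{\sigma k}(\zeta a)$. Every divisor is a sum of such $\mu$ in a
unique way.

\begin{definition}
The \emph{tropical $R$} is the isomorphism
$X_\la\times X_\mu\simeq X_{\la+\mu}\simeq X_\mu\times X_\la$.
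\end{definition}

For $\tau\in\tilde T$ put $\tau'=\omega_\la^{-1}\tau\omega_\la$, so that
$\tau'_i=\tau_{\omega_\la(i)}$ and $\tau\tau'^{-1}\in T$. Define the
\emph{rescaling}
\[
S_\tau(M)=\tau M\tau'^{-1}\qquad(M\in X_\la).
\]
Up to constant factors in $T$ this is $M(bt)$, where
$b^h=\prod_i\tau_i^{\delta_i}$, and its value at $0$ is $\omega_\la$. So
$S_\tau$ maps $X_\la$ bijectively to $X_{\la'}$ with $\la'_a=\la_{ba}$. It
divides $\veps_i$ by $\tau_i$ and $\vphi_i$ by $\tau'_i$, and it is an
intertwiner by \eqref{eq:GMG}. In particular it maps $\B_k(a)$ to
$\B_k(a/b)$, and the element $\omega_k\in\Omega$ attached to $\B_k(a)$ does
not depend on $a$. On a product $X_\la\times X_\mu\simeq X_{\la+\mu}$ the
rescaling acts factorwise, as $S_\tau\times S_{\tau'}$.

\begin{theorem}\label{th:main}
Let $X$ and $Y$ be products of fundamental crystals.
\begin{itemize}
\item[(1)] A morphism $X\to Y$ exists if and only if the factors of $Y$ are a
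permutation of those of $X$. It is then unique, and it is a composite of
tropical $R$'s.
\item[(2)] Exclude the case where $\geh=A^{(1)}_n$ and $Y$ is a single factor
$\B_1(a)$ or $\B_n(a)$. Then every intertwiner $X\to Y$ is a rescaling
$S_\tau$, for a unique $\tau\in\tilde T$, followed by a composite of tropical
$R$'s. In particular it is birational.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:converse}
Let $X$ be any geometric crystal and $k$ a node of $\fs$.
\begin{itemize}
\item[(1)] Suppose that for some $a$ there is a morphism
\begin{equation}\label{eq:R}
X\times\B_k(a)\to\B_k(a)\times X,\qquad(x,y)\mapsto(y',x').
\end{equation}
Then $X$ has a Lax operator $M$, and $M(x)y=y'M(x')$.
\item[(2)] If $X$ is simple, the following are equivalent.
\begin{itemize}
\item[(i)] A morphism \eqref{eq:R} exists for two different levels $a^m$.
\item[(ii)] For every $a$ there is exactly one morphism \eqref{eq:R}, and it
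is birational.
\item[(iii)] $X\simeq X_{\la,\nu}\sigma^j$, where $\nu\omega_k=\omega_k\nu$
and $\sigma^jk=k$.
\end{itemize}
\end{itemize}
\end{theorem}

For untwisted $\geh$ we have $\sigma\in T$, and one can take $j=0$.

\begin{remark}
The matrix \eqref{eq:typeA} has type $\varpi_1$ or $\varpi_n$ at
$t^{n+1}=\ell$, according to the numbering, and its value in $PGL_{n+1}$ at
$t=0$ is the cyclic shift. So $\B_\ell$ is one of the two excluded crystals,
and a diagram automorphism exchanges it with the other. The example in the
introduction shows that neither can be allowed in Theorem \ref{th:main} (2).
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
The main point is to recover the functions
\[
\beta_{ij}=D_i\log\veps_j
\]
from the operators $e_i^c$. In the next three lemmas we work on a crystal
$X_\la$.

\begin{lemma}\label{lem:beta}
Let $i\ne j$. If $a_{ij}=0$, then $\beta_{ij}=0$. Otherwise
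\begin{equation}\label{eq:beta}
\frac{\beta_{ij}}{|a_{ij}|}+\frac{\beta_{ji}}{|a_{ji}|}=1.
\end{equation}
Moreover $\veps_j(e_i^cx)$ is a polynomial in $c$ of degree at most
$|a_{ij}|$.
\end{lemma}

\begin{proof}
Let $g[F_i,F_j]$ be the component of $v_2$ of weight $-\alpha_i-\alpha_j$.
The second equation in \eqref{eq:components} gives
\[
\pa_i\veps_j=-a_{ij}(\tfrac12\veps_i\veps_j+g),\qquad
\pa_j\veps_i=-a_{ji}(\tfrac12\veps_i\veps_j-g),
\]
which proves the assertions on $\beta_{ij}$. By \eqref{eq:Gauss},
$\veps_j(e_i^cx)$ is the coefficient of $F_j$ in $G_i(s)v'$, where
$s=(c-1)/\veps_i$. The bound follows because $\alpha_j+k\alpha_i$ is not a
root for $k>|a_{ij}|$.
\end{proof}

\begin{lemma}\label{lem:double}
If $a_{ji}=-1$, then $[D_j,[D_j,D_i]]=(1-2\beta_{ji})[D_j,D_i]$.
\end{lemma}

\begin{proof}
Put $C=[D_j,D_i]$. We have $\pa_j^2\veps_i=0$ by Lemma \ref{lem:beta} and
\eqref{eq:orbit}. Modulo multiples of $D_j$, the Serre relation gives
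\begin{align*}
0=(\ad\pa_j)^2(\veps_iD_i)
&=2(\pa_j\veps_i)[\pa_j,D_i]+\veps_i[\pa_j,[\pa_j,D_i]]\\
&\equiv\veps_i\veps_j^2\bigl(2\beta_{ji}C+[D_j,C]-C\bigr).
\end{align*}
Both $C$ and $[D_j,C]$ kill $\gamma_j$, whereas $D_j$ does not. So the last
expression is zero.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Suppose $a_{ji}=-1$ and $[D_j,D_i]=0$. Then $\geh=A^{(1)}_n$, and $X_\la$ is
$\B_1(a)$ or $\B_n(a)$.
\end{lemma}

\begin{proof}
Since $\veps_i(e_j^cx)$ has degree at most one in $c$, we have
$D_j\beta_{ji}=\beta_{ji}(1-\beta_{ji})$. By \eqref{eq:beta},
\[
0=[D_j,D_i]\log\veps_j=D_j\beta_{ij}=a_{ij}\beta_{ji}(1-\beta_{ji}).
\]
So one of $\beta_{ji},\beta_{ij}$ is zero. From now on we use only that $i,j$
are adjacent, and we name them so that $\beta_{ji}=0$ and
$\beta_{ij}=-a_{ij}$. Then $D_j\log\vphi_i=a_{ji}$ and $D_i\vphi_j=0$. Divide
\eqref{eq:Lax} by $\veps_i$, do the same for $j$, and take the commutator.
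The result is
\[
\frac{a_{ij}}{\veps_j}E_j+\frac{[E_j,E_i]}{\veps_i\veps_j}
=M\Bigl(\frac{a_{ji}}{\vphi_i}E_i+\frac{[E_j,E_i]}{\vphi_i\vphi_j}\Bigr).
\]
Put $\omega=\omega_\la=M(0)$. The terms of first order at $t=0$ show that
$\omega(i)=j$.

The map $M\mapsto\omega M\omega^{-1}$ preserves $X_\la$, and carries
$e_k^c,\veps_k$ to $e_{\omega(k)}^c,\veps_{\omega(k)}$. Hence all the
relations found for $(i,j)$ hold for $(\omega^s(i),\omega^s(j))$, $s\in\Z$.
If $\omega(j)=i$, we would get $\beta_{ij}=0$, a contradiction. So the
$\omega$-orbit of $i$ is a cycle of length at least three in the Dynkin
diagram. This means that $\geh=A_n^{(1)}$ and that the cycle is the whole
diagram.

Now all the $D_k$ commute; for nonadjacent nodes this follows from the Serre
relations and Lemma \ref{lem:beta}. Also $\sum_kD_k$ kills every $\veps_i$
and $\gamma_i$. Thus $e_0^c\cdots e_n^c$ is a morphism $X_\la\to X_\la$, and
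it is the identity by Theorem \ref{th:unique} (2). Hence $\sum_kD_k=0$. The
span of the $D_k$ over $\C(X_\la)$ is closed under brackets, so
$\dim X_\la\le n$ by \eqref{eq:trans}. Since $\dim\B_k(a)=k(n+1-k)$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Identify $X=X_\la$ and $Y=X_\mu$ by Proposition \ref{pr:product}. A morphism
$f$ satisfies $f(M)=M$ by Theorem \ref{th:unique} (2). So it exists exactly
when $\la=\mu$, and it is unique. In that case any sequence of tropical $R$'s
which reorders the factors is such a morphism. This proves (1).

Let $f$ be an intertwiner as in (2), and regard $\C(Y)$ as a subfield of
$\C(X)$. The $D_i$ of $X$ restrict to those of $Y$. We claim that
\begin{equation}\label{eq:claim}
\beta^X_{ij}=\beta^Y_{ij}\qquad(i,j\in I).
\end{equation}
This is clear if $i=j$ or $a_{ij}=0$. For $A^{(1)}_1$ the claim is proved in
appendix \ref{sec:appB}. In every other type two adjacent nodes can be named
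so that $a_{ji}=-1$. By Lemma \ref{lem:nondeg} there is $F\in\C(Y)$ with
$[D_j,D_i]F\neq0$. Applying Lemma \ref{lem:double} to $F$ on both $X$ and
$Y$, we get $\beta^X_{ji}=\beta^Y_{ji}$. Then $\beta^X_{ij}=\beta^Y_{ij}$ by
\eqref{eq:beta}.

By \eqref{eq:claim} the ratios $\tau_i=\veps_i^X/\veps_i^Y$ are killed by all
$D_j$, so they are constants by \eqref{eq:trans}. This $\tau$ is the only one
for which $f\circ S_\tau^{-1}$ preserves the $\veps_i$. Replacing $f$ by this
map and $X$ by $S_\tau X$, we may assume that $f$ preserves the $\veps_i$.
The ratios $\chi_i=\gamma_i^Y/\gamma_i^X$ are invariant, so they are
constants too. Thus $f$ is a morphism $X\chi\to Y$, and $f(M)=M\chi$ by
Theorem \ref{th:unique}. At $t=\infty$ this gives $\chi\in T$, and at $t=0$
it gives $\chi=\omega_\la^{-1}\omega_\mu\in\Omega$. Hence $\chi=1$, and (1)
applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:converse}}
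Write $\B_k(a)=X_\mu$. For an integer $L\ge1$ put
$Z=\B_k(a)^{\times L}\simeq X_{L\mu}$. Iterating \eqref{eq:R}, we get a
morphism
\begin{equation}\label{eq:RL}
X\times Z\to Z\times X.
\end{equation}

\begin{proof}[Proof of (1)]
For a geometric crystal $W$, let $\operatorname{def}(W)$ be the dimension
over $\C(W)$ of the span of the derivations $d_u$, $u\in\fr$. The morphism
\eqref{eq:RL} is generically finite, so
\[
\operatorname{def}(X\times Z)=\operatorname{def}(Z\times X).
\]
On $Z\times X$ the derivation $\pa_i$ restricts to $\pa_i^Z$ on $\C(Z)$, by
\eqref{eq:coprod}. Hence $d_u$ kills $\C(Z)$ for $u\in\fr$, and
$\operatorname{def}(Z\times X)\le\dim X$.

Let $K=\C(X)$, and let $\eta\mapsto\eta^Z$ be the $K$-linear extension to
$\fn_K$ of the homomorphism $E_i\mapsto-\pa_i^Z$. The map
$(d,\eta)\mapsto d+\eta^Z$ is a homomorphism from $\Der(K)\ltimes\fn_K$ to
the derivations of $\C(X\times Z)$. So \eqref{eq:coprod} gives
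\[
d_u^{X\times Z}=d_u^X+(\theta u)^Z\qquad(u\in\ff_K),
\]
where $\theta$ is that of $X$. The span which defines
$\operatorname{def}(X\times Z)$ therefore contains $\eta^Z$ for all
$\eta\in\fk_0$. Suppose that $X$ has no Lax operator. By Theorem
\ref{th:dichotomy}, $\fk_0$ has a finite codimension $e$, and by
\eqref{eq:trans}
\[
\dim X\ge\operatorname{def}(X\times Z)\ge\dim Z-e\ge L-e.
\]
This is false for large $L$. So $M$ exists, and $M(x)y=y'M(x')$ by Theorem
\ref{th:unique}.
\end{proof}

\begin{proof}[Proof of (2)]
First let $X=X_{\la,\nu}\sigma^j$ with no condition on $\nu$ and $j$. The map
$y\mapsto\sigma^jy\sigma^{-j}=y(\zeta^jt)$ is an isomorphism of varieties
from $\B_k(a)$ to $\B_{\sigma^jk}(a)=X_{\mu'}$, and it preserves the value at
$0$. By Proposition \ref{pr:product} and Lemma \ref{lem:recog}, the Lax
matrices give isomorphisms
\[
X\times\B_k(a)\simeq X_{\la+\mu',\nu\omega_k}\sigma^j,\qquad
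\B_k(a)\times X\simeq X_{\la+\mu,\omega_k\nu}\sigma^j.
\]
By Theorem \ref{th:unique} (2), a morphism between the right hand sides
exists exactly when $\mu'=\mu$ and $\nu\omega_k=\omega_k\nu$, and it is then
the identity. So (iii) implies (ii), which clearly implies (i). It remains to
show that under (i) the crystal $X$ has the form $X_{\la,\nu}\sigma^j$.

We first show that the Lax operator $M$ given by (1) is a Lax matrix. Choose
a nonzero $p\in K[w]$ with $pM^{\pm1}\fn_K\subset\fn_K$. Let $a^m$ be one of
the two levels, and define $b\in K$ by $qw+\kappa-a^m=q(w-b)$. Suppose
$b\ne a^m$. For a generic point of \eqref{eq:RL} we have an equality of
$\C[w]$-lattices in $\cL$,
\[
M(x)y\,\fn=y'M(x')\,\fn,\qquad y,y'\in X_{L\mu}.
\]
Compare their pole orders at $w=b(x)$, relative to $\fn$. Since $y'$
preserves the localization of $\fn$ there, the order on the right is at most
$\deg p$. Since $y$ has type $L\varpi_k$ at $a$, the lattice $y\fn$ has a
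pole of order at least $L$ at $w=a^m$. So the order on the left is at least
$L-\deg p$. This is impossible for large $L$. Hence $b=a^m$, that is,
$\kappa=(1-q)a^m$. As this holds for two values of $a^m$, we get $q=1$ and
$\kappa=0$.

By Theorem \ref{th:unique} (4), after twisting $X$ by a power of $\sigma$ we
have $M(\infty)\in T$. Then $M(x)$ is $G$-valued, and lies in some
$X_{\la(x),\nu(x)}$. By \eqref{eq:GMG}, $\la(x)$ and $\nu(x)$ are invariant
under all $e_i^c$. So is the monic polynomial $p_x$ of least degree with
$p_xM(x)\fn\subset\fn$. The coefficients of $p_x$ are rational functions of
$x$, so they are constant because $X$ is simple. Thus the poles of $M(x)$ lie
in a fixed finite set and have bounded order. Consequently only finitely many
pairs $(\la(x),\nu(x)T)$ occur, and one of them occurs on a dense open set.
There $\nu(x)$ is an invariant rational function with values in a coset of
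$T$, so it is constant. Lemma \ref{lem:recog} now gives a morphism
$X\to X_{\la,\nu}$, which is birational because $X$ is simple.
\end{proof}

\begin{remark}
The proof of (1) needs the partner $\B_k(a)$. We do not know whether a family
of pairwise nonisomorphic simple crystals must have Lax operators if it is
only assumed to have tropical $R$'s among its own members.
\end{remark}

\subsection{The case of $D^{(1)}_n$}
Let $\B$ be the complexification of the geometric $D^{(1)}_n$-crystal of
\cite[section 2.2]{KOTY}, with coordinates
$x_1,\ldots,x_n,\bar x_{n-1},\ldots,\bar x_1$. In this subsection $\B_\ell$
denotes the subvariety on which the product of all coordinates is $\ell\ne0$.

\begin{prop}
The matrix $M(x,z)=A+zB+z^2C$ of \cite{KOTY} gives an isomorphism
$\B_\ell\simeq\B_1(a)$, where $a^m=\ell$.
\end{prop}

\begin{proof}
All numbered references in this proof, except the last one, are to
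\cite{KOTY}. Put $z=t^{-m}$ with $m=2n-2$, and conjugate $M(x,z)$ by
$\mathrm{diag}(t^{\rho_1},\ldots,t^{\rho_{2n}})$, where
$(\rho_i)=(n-1,\ldots,1,0,0,-1,\ldots,1-n)$. Call the result $\tilde M$. By
Theorem 3.11 its adjoint action satisfies \eqref{eq:GMG}. Its value at
$t=\infty$ is the diagonal part of $A$, which gives an element of $T$. By
Propositions 3.4 and 3.6, $\tilde M/(1-z\ell)$ is orthogonal, and its only
poles in $\C^\times$ are simple poles at $t^m=\ell$ with residue of rank one.
So its type there is $\varpi_1$.

Corollary 3.5 and the explicit entries of $A$ show that the only nonzero
$B_{ij}$ with $\rho_i\le\rho_j$ are $B_{ii}$ $(i\ne1,n,n+1,2n)$, $B_{n,n+1}$
and $B_{n+1,n}$. All of them equal $\ell$. So do $A_{2n,1}$ and the only
nonzero entry $C_{1,2n}$ of $C$. Hence $t^m\tilde M/\ell$ tends, as $t\to0$,
to the matrix of the permutation $(1,2n)(n,n+1)$. This matrix exchanges $E_0$
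with $E_1$ and $E_{n-1}$ with $E_n$, and fixes the other $E_i$, so it lies in
$\Omega$. Thus $\tilde M$ defines a point of $\B_1(a)$, from which $x$ is
recovered through the first column of $A$. Our Lemma \ref{lem:recog} finishes
the proof.
\end{proof}

In particular our tropical $R$ is that of \cite{KOTY}. For
$p\in(\C^\times)^{n+1}$ let $\Sigma_p$ be the map
\begin{gather*}
(x_1,\bar x_1)\mapsto(p_0x_1,p_1\bar x_1),\qquad
(x_i,\bar x_i)\mapsto(p_ix_i,p_i\bar x_i)\quad(2\le i\le n-2),\\
(x_{n-1},x_n,\bar x_{n-1})\mapsto
(p_nx_{n-1},\,p_{n-1}p_n^{-1}x_n,\,p_n\bar x_{n-1}).
\end{gather*}
By the formulas which define $\B$, it commutes with the $e_i^c$ and
multiplies $\veps_i$ by $p_i$. So it is $S_{p^{-1}}$ by Theorem
\ref{th:main}. Let $p^*$ be obtained from $p$ by exchanging $p_0$ with $p_1$
and $p_{n-1}$ with $p_n$.

\begin{corollary}
\begin{itemize}
\item[(1)] Let
$f:\B_{\ell_1}\times\cdots\times\B_{\ell_L}\to
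\B_{\ell'_1}\times\cdots\times\B_{\ell'_{L'}}$
be a dominant rational map which commutes with all $e_i^c$. Then $L=L'$, and
$f$ is $\Sigma_p\times\Sigma_{p^*}\times\Sigma_p\times\cdots$ followed by a
composite of tropical $R$'s.
\item[(2)] With the levels left variable, the morphisms
$\B^{\times L}\to\B^{\times L}$ form the symmetric group generated by the
tropical $R$'s. In particular the only morphisms $\B\times\B\to\B\times\B$
are the identity and $R$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{th:main} (2). A morphism as in (2) preserves the Lax
matrix. At a generic point the poles of this matrix in $\C^\times$ are given
by the $L$ distinct levels. So the morphism permutes the levels, and Theorem
\ref{th:main} (1) applies to its restriction to generic fixed levels.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:comm}}\label{sec:appA}

The proof of (3) follows the idea of the extended centroid \cite{EMO}. An
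analogous statement for the Witt algebra is proved in \cite{Bu}. Note that
$\cL_K$ is central simple over $K(w)$, being a form of $\fs$.

(1) The kernel $\fa_1$ of the action of $\fa$ on $\fn_K/\fa$ has finite
codimension. Let $\xi_1,\ldots,\xi_d$ be a $K[w]$-basis of $\fn_K$. There is
a nonzero $p\in K[w]$ with $p\xi_k\in\fa_1$ for all $k$. Then
\[
pw\,\fn_K\subset p[\fn_K,\fn_K]=\sum_k[p\xi_k,\fn_K]\subset\fa.
\]

(2) Take $J=p\fn_K\subset\fa$ as in (1), and let $\mathfrak i$ be a nonzero
ideal of $\fa$. Then $[J,\mathfrak i]\subset\mathfrak i$ is a nonzero
$K[w]$-module which is stable under $\ad J$. Its $K(w)$-span is an ideal of
$\cL_K$, hence all of $\cL_K$. So it has full rank, and therefore finite
codimension in $\fn_K$.

(3) Let $\psi:\fa\to\fa'$ be the isomorphism and $J$ as above. By (1),
$\psi(J)$ contains some $J'=p'\fn_K$ with $p'\neq0$. The operator
$\Psi=\psi\circ w\circ\psi^{-1}$ on $\psi(J)$ satisfies
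$\Psi[\xi,\eta]=[\xi,\Psi\eta]=[\Psi\xi,\eta]$. For $\xi,\eta\in J'$ and
$f\in K[w]$ we get
\[
\Psi(f[\xi,\eta])=[f\xi,\Psi\eta]=f\,\Psi[\xi,\eta].
\]
So the restriction of $\Psi$ to $[J',J']$ extends to a $K(w)$-linear operator
on $\cL_K$ which commutes with $\ad\cL_K$. This operator is multiplication by
some $g\in K(w)$. For $\eta\in\psi(J)$ and all $\xi\in[J',J']$ we have
$[\xi,\Psi\eta]=[\Psi\xi,\eta]=[\xi,g\eta]$. Hence $\Psi=g$ on $\psi(J)$.

Since $g^k\psi(J)\subset\fn_K$ for all $k\ge0$, the function $g$ is a
polynomial. It is not constant, because $w$ has no eigenvector in $J$. Over
$K[g]$, the modules $\psi(J)\subset\fn_K$ are free of ranks $d$ and
$d\cdot\deg g$. The codimension is finite, so $\deg g=1$. Therefore $\psi|_J$
extends to a semilinear automorphism $\hat\psi$ of $\cL_K$. For $\eta\in\fa$
and $\xi\in J$ we have $[\eta,\xi]\in J$, so
$[\psi\eta-\hat\psi\eta,\psi\xi]=0$. Hence $\hat\psi=\psi$ on $\fa$. \qed

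\section{Proof of \eqref{eq:claim} for $A^{(1)}_1$}\label{sec:appB}

Here $G=PGL_2$, $E_1=tE_{12}$ and $E_0=tE_{21}$. The fundamental crystal of
level $\ell$ has dimension one, and is parametrized by the matrices
\[
\begin{pmatrix}x_1&\ell/t\\ \ell/t&x_2\end{pmatrix},\qquad x_1x_2=\ell,
\qquad\veps_0=\vphi_1=x_1,\quad\veps_1=\vphi_0=x_2.
\]
Let $X$ be a product of $L$ such crystals, with levels $\ell_k$ and
coordinates $x^k$. The functions
$u_k=\veps_1(x^k)/\prod_{j<k}\gamma_1(x^j)$ generate $\C(X)$. Put
$U_k=u_1+\cdots+u_k$. Then $\veps_1=U_L$ and $\veps_0=\sum_k\ell_k/u_k$. The
operator $e_1^c$ acts on the $k$-th factor as $e_1^{c_k}$, where
$c_1\cdots c_k=1+sU_k$ and $s=(c-1)/U_L$. Hence
\[
P_X(c):=\veps_0(e_1^cx)=\sum_{k=1}^L\frac{\ell_k}{u_k}(1+sU_{k-1})(1+sU_k).
\]
For $L=2$ this quadratic polynomial has the roots $c=-u_2/u_1$ and
$c=-\ell_1u_2/(\ell_2u_1)$. For $L\ge3$ its discriminant with respect to $s$
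has a simple pole along $u_1=0$. Indeed the constant term has a simple pole
there, the other two coefficients are regular, and the coefficient of $s^2$
does not vanish. So for $L\geq3$ the polynomial $P_X$ is irreducible over
$\C(X)$, and has two distinct nonzero roots.

Let $f:X\to Y$ be an intertwiner, where $Y$, and hence $X$, has at least two
factors. We have $\beta_{10}=P'(1)/P(1)$ and $\beta_{01}+\beta_{10}=2$ on
each of them. So it suffices to show that $P_X$ and $P_Y$ are proportional.

The function $F=\veps_1^Y\vphi_1^Y$ is killed by $D_1$. The Serre relation on
$X$ gives $(\pa_1^X)^3\pa_0^X\log F=0$. By \eqref{eq:orbit}, the value at
$e_1^cx$ of
\[
\pa_0^X\log F=\veps_0^X(2\beta^Y_{01}-2)=2\veps_0^X(1-\beta_{10}^Y)
\]
is therefore a polynomial in $c$. This value is $2P_X(1-cP_Y'/P_Y)$. Since
the roots of $P_Y$ are nonzero, each of them is a root of $P_X$. If they are
distinct, we are done.

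Otherwise $Y$ has two factors, and the double root of $P_Y$ lies in $\C(Y)$.
Then $P_X$ is reducible, so $X$ has two factors too, and $\C(X)$ is finite
over $\C(Y)$. The derivations $\veps_i^YD_i$ therefore satisfy the Serre
relations on all of $\C(X)$. The same argument with $X$ and $Y$ exchanged
shows that every root of $P_X$ is a root of $P_Y$. So $P_X$ has the same
double root. \qed

\begin{thebibliography}{KOTY}

\bibitem[BK]{BK} A. Berenstein and D. Kazhdan,
\emph{Geometric and unipotent crystals},
Geom. Funct. Anal. (2000), Special Volume, Part I, 188--236.

\bibitem[Bu]{Bu} L. Buzaglo,
\emph{Derivations, extensions, and rigidity of subalgebras of the Witt
algebra}, arXiv:2310.17466.

\bibitem[EP]{EP} C. Elliott and V. Pestun,
\emph{Multiplicative Hitchin systems and supersymmetric gauge theory},
Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem[EMO]{EMO} T. S. Erickson, W. S. Martindale III and J. M. Osborn,
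\emph{Prime nonassociative algebras},
Pacific J. Math. \textbf{60} (1975), 49--63.

\bibitem[F]{F} G. Frieden,
\emph{The geometric $R$-matrix for affine crystals of type $A$},
arXiv:1710.07243.

\bibitem[Kac]{Kac} V. G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem[KNO]{KNO} M. Kashiwara, T. Nakashima and M. Okado,
\emph{Tropical R maps and affine geometric crystals}, arXiv:0808.2411.

\bibitem[KOTY]{KOTY} A. Kuniba, M. Okado, T. Takagi and Y. Yamada,
\emph{Geometric crystal and tropical $R$ for $D^{(1)}_n$},
arXiv:math/0208239.

\bibitem[LP]{LP} T. Lam and P. Pylyavskyy,
\emph{Affine geometric crystals in unipotent loop groups}, arXiv:1004.2233.

\bibitem[N]{N} T. Nakashima,
\emph{Geometric crystals on Schubert varieties}, arXiv:math/0303087.

\bibitem[O]{O} M. Okado,
\emph{Decoration functions for affine geometric crystals associated to
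cominuscule representations}, arXiv:2612.08517.

\bibitem[Pa]{Pa} D. I. Panyushev,
\emph{On invariant theory of $\theta$-groups},
J. Algebra \textbf{283} (2005), 655--670.

\bibitem[PR]{PR} G. Pappas and M. Rapoport,
\emph{Twisted loop groups and their affine flag varieties}, with an appendix
by T. Haines and M. Rapoport, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[SV]{SV} Yu. B. Suris and A. P. Veselov,
\emph{Lax matrices for Yang--Baxter maps},
J. Nonlinear Math. Phys. \textbf{10} (2003), suppl. 2, 223--230.

\bibitem[V]{V} A. P. Veselov,
\emph{Yang--Baxter maps: dynamical point of view}, arXiv:math/0612814.

\bibitem[Z]{Z} X. Zhu,
\emph{An introduction to affine Grassmannians and the geometric Satake
equivalence}, arXiv:1603.05593.

\end{thebibliography}

\end{document}
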